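\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mdframed,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf Optimal Selection Networks of Logarithmic Depth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many comparators does a network need to separate the $t$ largest of $n$ inputs from the rest? Alekseev (1969) proved a lower bound of $(n-t)\log_2(t+1)$, which is about $\frac12 n\log_2 n$ for the median. The best median networks known, due to Pippenger (1991) and to Jimbo and Maruoka (1996), have leading constants $2$ and about $1.893$, the latter in logarithmic depth.

We determine the leading constant for networks of logarithmic depth. For every $t\le n/2$ with $t\to\infty$, we give a selection network of size $(1+o(1))\,n\log_2 t$ and depth $O(\log n)$, and we prove a matching lower bound for all networks of depth $n^{o(1)}$. When $t=o(n)$, our size is optimal at any depth. The construction follows the approach that Lin and Shi (SODA'22) used to sort short keys: run the AKS network only briefly, and then extract the few misplaced elements.

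For the median, the depth restriction in our lower bound is necessary. Depth $n^{\delta}$ permits a leading constant below $1$ for every fixed $\delta>0$, and depth $\sqrt n$ permits size $(\frac78+o(1))\,n\log_2 n$.
\end{abstract}

\section{Introduction}

An \emph{$(n,t)$-selector} is a comparator network on $n$ wires that always delivers its $t$ largest inputs, in any order, to a fixed set of $t$ output wires. By symmetry one may assume $t\le n/2$. The case $t=\lfloor n/2\rfloor$ is called a \emph{median network}, or a classifier. Let $U(n,t)$ be the least number of comparators in an $(n,t)$-selector, and let $U_d(n,t)$ be the least number when the depth is at most $d$. All logarithms are to base $2$.

The study of $U(n,t)$ began with Alekseev~\cite{Ale69}, whose bound
\begin{equation}\label{eq:alekseev}
U(n,t)\ \ge\ (n-t)\,\lceil\log(t+1)\rceil
\end{equation}
also appears in Knuth's book~\cite[\S5.3.4]{Knu98}. Yao~\cite{Yao80} showed that it is asymptotically tight for each fixed $t$. For growing $t$, the sorting network of Ajtai, Koml\'os, and Szemer\'edi (AKS)~\cite{AKS83} gives $U(n,t)=\Theta(n\log t)$, so the remaining question concerns the leading constant. For the median, Pippenger~\cite{Pip91} obtained size $(2+o(1))\,n\log n$, four times Alekseev's bound. Jimbo and Maruoka~\cite{JM96} obtained every constant above $3/\log 3=1.8927\ldots$ together with depth $O(\log n)$. We know of no later improvement to the upper or the lower bound. This leaves the following question:

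\begin{quote}
\emph{What is the asymptotic size of an optimal selection network, and in particular of an optimal one of logarithmic depth?}
\end{quote}

\subsection{Our Main Result}

We answer the question for logarithmic depth and all growing $t$. For $t=o(n)$ we also answer it for unrestricted depth.

\begin{theorem}[Selection in logarithmic depth]\label{thm:upper}
For all $4\le t\le n/2$, there is an $(n,t)$-selector of depth $O(\log n)$ and size at most
\[
n\log t+O\big(n(\log t)^{2/3}(\log\log t)^{1/3}\big).
\]
\end{theorem}

\begin{theorem}[Size--depth lower bound]\label{thm:lower}
For all $1\le t\le n/2$, every $(n,t)$-selector of depth $d$ has at least $n\log\min(t,\,n/d)-n$ comparators.
\end{theorem}

Combining the two theorems with \eqref{eq:alekseev} gives the exact asymptotics.

\begin{corollary}
There is a constant $C$ such that, for $t\le n/2$ and $t\to\infty$:
\begin{enumerate}[itemsep=0pt]
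\item $U_d(n,t)=(1+o(1))\,n\log t$ whenever $C\log n\le d\le n^{o(1)}$;
\item $U(n,t)=(1+o(1))\,n\log t$ whenever $t=o(n)$.
\end{enumerate}
\end{corollary}

For median networks of logarithmic depth, the earlier constants $\frac12$ and $1.893$ thus both become $1$. The depth in Theorem~\ref{thm:upper} is optimal up to a constant factor, because each selected output depends on more than $n/2$ inputs. The theorem also separates selection from sorting, which needs $(1.12-o(1))\,n\log n$ comparators~\cite{KLM95}. Some of our wiring is chosen by the probabilistic method, so the networks are not explicit.

\subsection{Technical Highlights}

\paragraph{Blueprint.}
We start from the key idea of Lin and Shi's Boolean circuits for sorting short keys~\cite{LS22}. A short prefix of the AKS network, which they call a \emph{nearly orderly segmenter}, leaves few elements in the wrong part of the array. Once these are gathered into a short array, even a wasteful sorter can repair them. Lin and Shi gather them with a compaction circuit that is not comparison-based. We must use comparators, and this step then accounts for the entire leading term. Approximation followed by correction is also the plan of the earlier median networks~\cite{Pip91,JM96}, and our gain over them lies in the price of the correction.

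\paragraph{Technical highlight: a two-sided filter.}
Our main building block reduces the number of misplaced elements on a set of wires by a factor $f$, at a cost of about $\log f$ comparators per wire. It alternates small butterfly networks with random regroupings. The same filter removes a few ones from among many zeros, and a few zeros from among many ones.

\subsection{Additional Result for Deep Networks}

One might expect Theorem~\ref{thm:lower} to hold with no dependence on the depth. It does not.

\begin{theorem}[Deep median networks]\label{thm:deep}
Fix $0<\delta\le\frac12$. For all sufficiently large $n$, there is an $(n,\lfloor n/2\rfloor)$-selector of depth at most $n^{\delta}$ and size at most $(1-\frac{\delta}{4}+o(1))\,n\log n$. In particular, $U(n,\lfloor n/2\rfloor)\le(\frac78+o(1))\,n\log n$.
\end{theorem}

At depth $n^\delta$, the leading constant for the median therefore lies between $1-\delta$ and $1-\delta/4$. We do not determine it in this regime. With no restriction on depth it lies between $\frac12$ and $\frac78$, and that gap remains open.

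\section{Technical Roadmap}

It is enough to consider inputs with $t$ ones and $n-t$ zeros. The segmenter divides the wires into a \emph{left wing} that is almost all zeros, a \emph{right wing} that is almost all ones, and a small \emph{middle}. A one in the left wing, or a zero in the right wing, is \emph{misplaced}. We must clear both wings of misplaced elements while keeping the middle small.

\subsection{Clearing the Wings}

A butterfly on $B$ wires costs $\frac12\log B$ comparators per wire. Almost all of its outputs are zero unless about $\sqrt B$ of its inputs are ones. This is already the right rate, and it handles $t$ up to roughly $\sqrt n$. Beyond that point, a single butterfly would need more wires than we have.

We instead use many rounds of small butterflies. After a round, misplaced elements survive only in the butterflies that were overloaded. We regroup the wires so that $h$ overloaded butterflies can overload only about $h/\sqrt B$ butterflies in the next round. Each round thus gains a factor of about $\sqrt B$ for $\log\sqrt B$ comparators per wire.

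\subsection{When Can the Two Wings Share Their Comparators?}

Alekseev's argument charges for one wing. We apply it once to each wing, and observe that a comparator is charged twice only if it compares two elements whose ranks are near the threshold. A shallow network has few such comparators, which gives Theorem~\ref{thm:lower}.

A deep network can reuse a small \emph{pool} of such elements many times. A pool of zeros absorbs misplaced elements from the left wing, a pool of ones absorbs them from the right wing, and one two-sided filter restores the pool in either case. To exploit this, we split the wings into regions and give each pair of regions a pool. We arrange that a pool holds ones whenever its right region still needs cleaning, and that most pools hold zeros. A single pass then finishes the right wing and also does useful work on the left wing.

Setting up the pools calls for a negation, since the presence of zeros must produce ones. We obtain it from the fact that the total number of ones is fixed. This is the idea behind Berkowitz's pseudo-complements for slice functions~\cite{Ber82}. Comparator networks cannot copy a value, so we distribute the necessary counts by dealing sorted arrays into piles, as in Leighton's Columnsort~\cite{Lei85}.

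\subsection{Additional Related Work}

Smaller bounds hold in other models. Leighton, Ma, and Suel~\cite{LMS97} showed that $\Theta(n\log\log n)$ comparators are needed and suffice to select the larger half of most input permutations. Boolean circuits can perform compaction in nearly linear size~\cite{ALS21,LS22}. Our networks use only comparators and are correct on every input. Butterfly tournaments were analyzed on random inputs by Leighton and Plaxton~\cite{LP98}. We need only their elementary worst-case property, an instance of the weight argument used in~\cite{Ale69,Yao80}.

\section{Building Blocks}

\subsection{Notations and Known Results}

\paragraph{Networks.}
A comparator joins two wires and puts the smaller value on a specified one of them. A network is a sequence of layers of disjoint comparators. Its size is the number of comparators, and its depth is the number of layers. By the 0-1 principle, a network is an $(n,t)$-selector if it sends the ones to a fixed set of $t$ wires on every 0-1 input with exactly $t$ ones. To \emph{sort} $m$ wires always means to apply the AKS network~\cite{AKS83}, of size $O(m\log m)$ and depth $O(\log m)$.

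\paragraph{Pruning.}
Suppose that a fixed set of inputs is promised to exceed all other inputs. The set of wires they occupy after each layer is then fixed as well. Deleting these values and the comparators they touch, and reconnecting the wires, gives a network on the remaining inputs. We call this \emph{pruning}. The same applies to inputs promised to be the smallest.

\paragraph{The segmenter.}
We use the following theorem as a black box.

\begin{theorem}[Nearly orderly segmenter, Lin and Shi {\cite[\S3]{LS22}}]\label{thm:seg}
Let $n$ be a power of two, and let $k$ be a positive integer with $6k<\log n$. There is a comparator network of size $O(nk)$ and depth $O(k)$ with the following property. Cut its output into $2^{3k}$ equal segments. For every input, each segment differs as a multiset from the corresponding segment of the sorted array in at most a $2^{-8k}$ fraction of its elements.
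\end{theorem}

\paragraph{Parameters.}
Let $\lambda$ be a sufficiently large real number, which will be either $\log t$ or $\log n$. Set
\[
b:=\big\lceil\lambda^{2/3}(\log\lambda)^{1/3}\big\rceil,\qquad B:=2^b,\qquad
\Delta:=2\sqrt{b\log\lambda},\qquad T:=2^{b/2-\Delta}.
\]
Then $\Delta=o(b)$ and $\lambda\Delta/b=O(b)$. For each constant $c$ and large $\lambda$, we also have $T\ge\lambda^c$ and $B^c\le2^\lambda$. We use these estimates without further comment.

\subsection{Forming the Wings}

\begin{lemma}[Wings]\label{lem:wings}
Let $n\ge2^\lambda$ and $1\le t\le n/2$. There are a network on $n$ wires, of size $O(nb)$ and depth $O(b)$, and a partition of its outputs into $L,M,R$, such that:
\begin{enumerate}[itemsep=0pt]
\item $|L|\le n-t$, $|R|\le t$, and $|M|\le5n/B^3$;
\item each of $L$ and $R$ is empty or has at least $n/B^3$ wires;
\item on every 0-1 input with $t$ ones, $L$ holds at most $2n/B^8$ ones and $R$ holds at most $2n/B^8$ zeros.
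\end{enumerate}
\end{lemma}
\begin{proof}
Pad the input with values $+\infty$ to a power of two less than $2n$. Apply Theorem~\ref{thm:seg} with $k=b$, and prune the padding. Let $L$ consist of the remaining outputs in segments contained in the first $n-t$ positions. Let $R$ consist of those in segments disjoint from these positions. The other outputs lie in a single segment and form $M$.

Item 3 follows from Theorem~\ref{thm:seg}. Clearly $|L|\le n-t$, and item 3 implies $|R|\le t+2n/B^8$. Move wires from $R$ to $M$ until $|R|\le t$. Then move any wing with fewer than $n/B^3$ wires into $M$. In total, $|M|\le 2n/B^3+2n/B^8+2n/B^3\le5n/B^3$.
\end{proof}

\subsection{Butterflies}

The \emph{butterfly} of dimension $\beta$ has one wire for each address in $\{0,1\}^\beta$. Its $i$-th layer compares the wires whose addresses differ only in bit $i$, and puts the smaller value where that bit is $0$. It has depth $\beta$ and uses $\beta/2$ comparators per wire.

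\begin{fact}\label{fct:weight}
An output whose address has $j$ zero bits equals $1$ only if at least $2^j$ inputs are ones. It equals $0$ only if at least $2^{\beta-j}$ inputs are zeros.
\end{fact}
\begin{proof}
The two values entering a comparator of layer $i$ are computed by identical formulas on disjoint sets of inputs. Taking their minimum doubles the number of ones needed to obtain $1$, and preserves the number of zeros needed to obtain $0$. Taking their maximum does the reverse.
\end{proof}

The \emph{core} of a butterfly of dimension $b$ is the set of outputs with $|j-b/2|\le\Delta$. By Hoeffding's inequality, the other outputs form a fraction at most $2e^{-2\Delta^2/b}\le\lambda^{-7}$. Hence:

\begin{fact}\label{fct:core}
The core has at least $(1-\lambda^{-7})B$ wires. It is all zeros if fewer than $T$ inputs are ones, and all ones if fewer than $T$ inputs are zeros.
\end{fact}

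For the middle, we will need a selector whose leading constant does not matter.

\begin{lemma}[Wasteful selector]\label{lem:waste}
For $1\le t\le m$, there is an $(m,t)$-selector of size $O(m\log 2t)$ and depth $O(\log m)$.
\end{lemma}
\begin{proof}
Let $\beta_i:=2^{i+4}\lceil\log2t\rceil$. Stage $i=0,1,\ldots$ starts with $m_i$ candidate wires that hold all $t$ ones, where $m_0=m$. If $m_i\le4^{\beta_i}$, sort the candidates and stop. Otherwise, apply disjoint butterflies of dimension $\beta_i$, leaving fewer than $2^{\beta_i}$ wires over. Keep as candidates the leftover wires and the outputs with $j\le\beta_i/4$. The other outputs are zeros, by Fact~\ref{fct:weight}.

Hoeffding's inequality gives $m_{i+1}\le(e^{-\beta_i/8}+2^{-\beta_i})m_i\le m_i/4$. Stage $i$, whether or not it is the last, has size $O(m_i\beta_i)$. These sizes sum to $O(m\beta_0)$. The butterfly dimensions double and stay below $\log m$, so the total depth is $O(\log m)$.
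\end{proof}

\section{Two-Sided Filter}

\subsection{Definition}

\begin{definition}[Filter]
A \emph{filter of factor $f$} on $m$ wires is a network together with a fixed set of at least $(1-\lambda^{-5})m$ \emph{retained} outputs. The other outputs are \emph{discarded}. For every $x\le m/B^4$, we require that:
\begin{enumerate}[itemsep=0pt]
\item on a 0-1 input with $x$ ones, the retained outputs hold at most $x/f$ ones;
\item on a 0-1 input with $x$ zeros, the retained outputs hold at most $x/f$ zeros.
\end{enumerate}
\end{definition}

\begin{theorem}[Filter]\label{thm:filter}
For $m\ge B^4$ and $1\le f\le2^{\lambda+1}$, there is a filter of factor $f$ on $m$ wires, with size at most $m(\log f+O(b))$ and depth $O(\lambda)$.
\end{theorem}

\subsection{Construction}

We first show how to regroup the wires between two rounds.

\begin{lemma}[Regrouping]\label{lem:regroup}
Let $w$ wires be partitioned into groups of sizes between $B/2$ and $B$. There are $\lfloor w/B\rfloor$ disjoint blocks of $B$ wires each with the following property. For any $h\le w/(2B^4)$ groups, at most $4h/T$ blocks contain $T$ or more wires from the union of these groups.
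\end{lemma}
\begin{proof}
Order the wires uniformly at random and cut the order into blocks. Fix $h$ groups and $h$ blocks, where $1\le h\le w/(2B^4)$. The probability that their unions share at least $4h$ wires is at most
\[
\binom{hB}{4h}\Big(\frac{hB}{w}\Big)^{4h}\le\Big(\frac{hB^2}{w}\Big)^{4h}.
\]
There are at most $2w/B$ groups. The number of ways to choose the $h$ groups and the $h$ blocks is therefore at most $(2ew/(Bh))^h(ew/(Bh))^h\le(w/h)^{2h}$. The product of the two bounds is $(hB^4/w)^{2h}\le4^{-h}$. Since $\sum_{h\ge1}4^{-h}<1$, we can fix an order in which, for every such $h$, any $h$ groups and any $h$ blocks share fewer than $4h$ wires.

Now take $h\ge1$ groups, and suppose that $h'$ blocks each contain at least $T$ of their wires. If $h'\ge h$, then $h$ of these blocks share at least $Th\ge4h$ wires with the groups, which is impossible. So $h'<h$. Adding arbitrary blocks until there are $h$ of them shows that $Th'<4h$.
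\end{proof}

\begin{mdframed}
\begin{center}\textbf{Filter of factor $f$}\end{center}
Let $J:=\lceil\log(Bf)/\log(T/4)\rceil$. Initially, all $m$ wires are active. In each round $j=1,\ldots,J$:
\begin{enumerate}[itemsep=1pt]
\item \emph{Group.} Divide the active wires into blocks of size $B$, and discard the fewer than $B$ wires left over. In round $1$ the division is arbitrary. In later rounds use Lemma~\ref{lem:regroup}, with the cores of the previous round as the groups.
\item \emph{Compare.} Apply a butterfly of dimension $b$ to each block.
\item \emph{Discard.} Keep the cores active, and discard all other outputs.
\end{enumerate}
The wires that are active at the end are retained.
\end{mdframed}

\subsection{Proof of Theorem~\ref{thm:filter}}

\paragraph{Performance bounds.}
Since $\log(T/4)=b/2-\Delta-2$, the size is at most
\[
\frac{Jmb}{2}\le m(\log f+b)\Big(1+O\Big(\frac{\Delta}{b}\Big)\Big)+\frac{mb}{2}=m(\log f+O(b)).
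\]
The depth is $Jb=O(\lambda)$. Since $J\le\lambda$ and $m\ge B^4$, at most $J(\lambda^{-7}m+B)\le\lambda^{-5}m$ wires are discarded. In particular, at least $m/2$ wires are always active.

\paragraph{Correctness.}
Suppose the input has $x\le m/B^4$ ones. Call a block \emph{overloaded} if it receives at least $T$ ones, and let $h_j$ count the overloaded blocks of round $j$. Then $h_1\le x/T\le m/(4B^4)$.

By Fact~\ref{fct:core}, every one that is still active after round $j$ lies in the core of an overloaded block. An overloaded block of round $j+1$ thus contains at least $T$ wires from these $h_j$ cores. As long as $h_j\le m/(4B^4)$, Lemma~\ref{lem:regroup} applies and gives $h_{j+1}\le4h_j/T\le h_j$. By induction, $h_J\le x(4/T)^J$. The retained outputs therefore hold at most $Bx(4/T)^J\le x/f$ ones.

Fact~\ref{fct:core} is symmetric in zeros and ones, so the same argument proves the second requirement for the same network. \qed

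\section{Selection in Logarithmic Depth}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
If $t$ is bounded by a constant, use Lemma~\ref{lem:waste}. Otherwise let $\lambda:=\log t$ and use the following network.

\begin{mdframed}
\begin{center}\textbf{$(n,t)$-selector}\end{center}
\begin{enumerate}[itemsep=1pt]
\item \emph{Segment.} Form $L,M,R$ using Lemma~\ref{lem:wings}.
\item \emph{Extract.} Apply a filter of factor $t+1$ to each nonempty wing, and move its discarded outputs to $M$.
\item \emph{Repair.} If $t':=t-|R|$ is positive, select the $t'$ largest values in $M$ using Lemma~\ref{lem:waste}. Output these wires together with $R$.
\end{enumerate}
\end{mdframed}

Consider an input with $t$ ones. After Step 1, a nonempty wing has $m\ge n/B^3\ge B^4$ wires and at most $2n/B^8\le m/B^4$ misplaced elements, so the filter's guarantee applies. Each wing also has at most $t$ misplaced elements, since there are only $t$ ones and $|R|\le t$. After Step 2 it has at most $t/(t+1)$ of them, that is, none. Thus $L$ is all zeros, $R$ is all ones, and $M$ holds exactly $t'$ ones. Step 3 selects them.

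Steps 1 and 2 have total size at most $n\log t+O(nb)$. They leave $|M|=O(n/\lambda^5)$, so Step 3 has size $O(n)$. Every step has depth $O(\log n)$.
\end{proof}

\section{A Matching Lower Bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $s:=\min(t,\lfloor n/d\rfloor)$. If $s=0$ the claimed bound is negative, so assume $s\ge1$. Fix one input with distinct values. Call its $t-s$ largest values \emph{high}, its $n-t-s$ smallest values \emph{low}, and the remaining $2s$ values \emph{central}. On this input, let $\mathcal A$ be the set of comparators that touch no high value, and let $\mathcal A'$ be the set that touch no low value.

Prune the high inputs. The resulting network has $n-t+s$ wires, and its comparators are exactly $\mathcal A$. The high values occupy a fixed set of $t-s$ selected outputs. For every ordering of the remaining inputs, the other $s$ selected outputs must receive the $s$ largest of them. The pruned network is therefore an $(n-t+s,s)$-selector, and \eqref{eq:alekseev} gives
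\[
|\mathcal A|\ge(n-t)\log(s+1).
\]
Pruning the low inputs instead gives a network on $t+s$ wires that selects the $s$ smallest values. Applying \eqref{eq:alekseev} with the order reversed gives $|\mathcal A'|\ge t\log(s+1)$.

A comparator in $\mathcal A\cap\mathcal A'$ compares two central values. Each layer has at most $s$ such comparators, so $|\mathcal A\cap\mathcal A'|\le sd\le n$. The network thus has at least $n\log(s+1)-n$ comparators, and $s+1\ge\min(t,n/d)$.
\end{proof}

\section{Smaller Median Networks of Polynomial Depth}

We now prove Theorem~\ref{thm:deep}. Let $t:=\lfloor n/2\rfloor$ and $\lambda:=\log n$, and set
\[
\kappa:=\Big\lfloor\frac{n^{\delta/2}}{B^3}\Big\rfloor,\qquad r:=\kappa B^2,\qquad
\theta:=\Big\lceil\frac{n}{r\kappa}\Big\rceil,\qquad P:=\Big\lfloor\frac{\theta}{8r}\Big\rfloor.
\]
Each wing will have $r$ regions, and each pool will be able to absorb $\kappa$ misplaced elements. Since $\delta\le\frac12$, we have $\kappa^4B^{12}\le n$, and so $\theta\ge\kappa^2B^{10}$. For large $n$ it follows that
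\begin{equation}\label{eq:params}
8r^2\le\theta\le n/\lambda^5,\qquad P\ge\kappa B^4,\qquad P+2\kappa\le\frac{\theta}{4r}-1.
\end{equation}

\subsection{Building Blocks: Shared Pass and Scattering}

\begin{lemma}[Shared pass]\label{lem:pass}
Let $X$ and $Y$ be disjoint sets of at most $qP$ wires each, and let a pool consist of $P+2\kappa$ further wires. There is a network of size at most $qP(\log\kappa+O(b))$ and depth $O(q\lambda)$ such that, on every 0-1 input:
\begin{enumerate}[itemsep=0pt]
\item no value in $X$ increases, and no value in $Y$ decreases;
\item if the pool is all zeros and $X$ has at most $\kappa$ ones, then $X$ ends all zeros;
\item if the pool is all ones and $Y$ has at most $\kappa$ zeros, then $Y$ ends all ones.
\end{enumerate}
\end{lemma}
\begin{proof}
Divide the pool into $P$ \emph{working} wires and $2\kappa$ \emph{buffer} wires. Divide each of $X$ and $Y$ into $q$ batches of at most $P$ wires. For each of the $q$ pairs of batches in turn, do the following.

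\begin{mdframed}
\begin{center}\textbf{Processing one pair of batches}\end{center}
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Compare each wire of the $X$-batch with a distinct working wire, leaving the minimum in $X$.
\item Compare each wire of the $Y$-batch with a distinct working wire, leaving the maximum in $Y$.
\item Apply a filter of factor $\kappa+1$ to the working wires.
\item Sort the discarded outputs together with the buffer. The lowest $\kappa$ and highest $\kappa$ positions become the new buffer. All other pool wires become the working wires.
\end{enumerate}
\end{mdframed}

Step (d) has size $O((P/\lambda^5+\kappa)\lambda)=O(P)$. The size and depth bounds now follow from Theorem~\ref{thm:filter}, and item 1 is immediate.

For item 2, we maintain two invariants before each pair of batches. The working wires are all zeros, and the pool holds no more ones than have been removed from $X$. Step (a) then clears the $X$-batch and moves its ones into the pool. Step (b) can only decrease values in the pool, whatever $Y$ holds. So the second invariant persists, and the pool has at most $\kappa\le P/B^4$ ones. Step (c) leaves none of them on the retained outputs, and Step (d) moves all of them into the buffer. This restores the first invariant.

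For item 3, exchange zeros with ones and $X$ with $Y$ in the invariants. Step (a) now changes nothing, and Step (b) clears the $Y$-batch. Steps (c) and (d) restore the working wires to all ones, by the second requirement on a filter.
\end{proof}

\begin{lemma}[Scattering]\label{lem:scatter}
Suppose that between $n/3$ and $n$ wires are partitioned into $r$ regions of at most $n/r$ wires each. One can divide all but fewer than $B$ of the wires into blocks of size $B$ with the following property. For every union $Z$ of $5\kappa$ regions, fewer than $5\kappa$ blocks contain $T$ or more wires of $Z$.
\end{lemma}
\begin{proof}
Choose the blocks from a uniformly random order, and write $F:=5\kappa$. Each set $Z$ contains at most a fraction $3F/r=15/B^2$ of the wires. Fix $Z$ and $F$ blocks. A union bound over the choice of $\lceil T\rceil$ positions in each block shows that all $F$ blocks contain at least $T$ wires of $Z$ with probability at most $(15/B)^{TF}$. There are at most $n^{2F}$ choices of $Z$ and the blocks. Finally, $n^2(15/B)^T<1$, because $T\ge\log n$ and $15/B\le1/8$.
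\end{proof}

\subsection{Construction}

After a filter is applied to a named set of wires, the name refers to the retained outputs.

\begin{mdframed}
\begin{center}\textbf{Deep median network}\end{center}
\begin{enumerate}[itemsep=2pt]
\item \emph{Segment and filter.} Form the wings $L,R$ by Lemma~\ref{lem:wings}. Apply a filter of factor $\lceil n/\kappa^2\rceil$ to $L$, and one of factor $r$ to $R$. Remove $\theta$ further wires from $L$.

\item \emph{Filter by region.} Split $L$ into $L_1,\ldots,L_r$ and $R$ into $R_1,\ldots,R_r$, as evenly as possible. Apply a filter of factor $\theta+1$ to each $R_i$, and call its discarded outputs $E_i$. Let $M$ consist of all wires outside the sets $L_i,R_i,E_i$.

\item \emph{Form the pools.} Sort each of $M,E_1,\ldots,E_r$ separately in increasing order. For each $i\in\{1,\ldots,r\}$, let \emph{pile} $i$ consist of the positions congruent to $i$ modulo $r$ in $M$ and in every $E_j$ with $j\ne i$. Sort each pile. With $Q:=(n-t-|L|)/r$, let pool $i$ consist of $P+2\kappa$ fixed positions $p$ of pile $i$ that satisfy
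\[
Q-\frac{3\theta}{4r}<p\le Q-\frac{\theta}{2r}.
\]

\item \emph{Shared pass.} For all $i$ in parallel, apply Lemma~\ref{lem:pass} to $X=L_i$, $Y=R_i$, and pool $i$, with $q:=\lceil(n/(2r)+2)/P\rceil$.

\item \emph{Finish the left wing.} Divide $L$ into blocks by Lemma~\ref{lem:scatter}, and apply a butterfly to each block. Keep only the cores in $L$, and apply a filter of factor $5\kappa B+1$ to them.

\item \emph{Repair.} Sort all wires outside $L$ and $R:=\bigcup_iR_i$. Output the highest $t-|R|$ of them together with $R$.
\end{enumerate}
\end{mdframed}

Throughout, each wing has $n/2-O(n/\lambda^5)$ wires, which is at least $n/3$. The pools are well defined, for the following reasons. By \eqref{eq:params}, the interval in Step 3 contains at least $P+2\kappa$ integers. Step 1 ensures $Q\ge\theta/r$, so these integers are positive. The sets $R_i$ and $E_i$ have at most $t$ wires altogether, so $|M|\ge rQ$ and every pile has length at least $Q-1$.

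\subsection{Proof of Theorem~\ref{thm:deep}}

Fix a 0-1 input with $t$ ones. At the end of Step 2, let $h_L$ be the number of ones in $L$, let $h_R$ be the number of zeros in $\bigcup_iR_i$, and let $z_i$ be the number of zeros in $E_i$.

\begin{fact}\label{fct:counts}
We have $h_L\le\kappa^2$ and $h_R\le\kappa$. If $R_i$ contains a zero, then $z_i\ge\theta$. At most $4\kappa$ indices have $z_i>\theta/4$.
\end{fact}
\begin{proof}
Each wing starts with at most $2n/B^8$ misplaced elements, so the guarantees of the filters in Step 1 apply. They leave at most $\kappa^2$ ones in $L$ and at most $2n/(rB^8)$ zeros in $R$.

Let $x_i$ be the number of zeros entering the filter on $R_i$. That region has at least $n/(4r)$ wires, so $x_i$ is at most a $B^{-4}$ fraction of its size. Hence at most $x_i/(\theta+1)$ zeros are retained, and the rest go to $E_i$. If $y\ge1$ zeros are retained, then $z_i=x_i-y\ge\theta y\ge\theta$. The other two claims follow from $z_i\le x_i$ and $\sum_ix_i\le n/r\le\kappa\theta$.
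\end{proof}

\begin{fact}\label{fct:pools}
After Step 3, pool $i$ is all ones if $z_i\ge\theta$, and all zeros if $z_i\le\theta/4$.
\end{fact}
\begin{proof}
Let $z_M$ be the number of zeros in $M$. Counting all $n-t$ zeros gives
\[
n-t=(|L|-h_L)+h_R+z_M+\sum_jz_j,
\]
and therefore
\[
z_M+\sum_{j\ne i}z_j=rQ-z_i+h_L-h_R.
\]
In a sorted array with $z$ zeros, each residue class modulo $r$ holds $z/r$ zeros, up to an error of at most $1$. Pile $i$ draws from $r$ such arrays. Its number of zeros thus differs from $Q-z_i/r$ by at most
\[
r+\kappa^2/r\le2r\le\theta/(4r),
\]
where we used Fact~\ref{fct:counts} and \eqref{eq:params}. If $z_i\ge\theta$, the pile has at most $Q-3\theta/(4r)$ zeros, and every pool position holds a one. If $z_i\le\theta/4$, it has at least $Q-\theta/(2r)$ zeros, and every pool position holds a zero.
\end{proof}

\paragraph{Correctness.}
Consider Step 4. A region $R_i$ with no zeros stays all ones, by item 1 of Lemma~\ref{lem:pass}. Any other region $R_i$ has at most $\kappa$ zeros and a pool of ones, by Facts~\ref{fct:counts} and~\ref{fct:pools}. Item 3 of the lemma clears it. Hence $R$ ends all ones.

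On the left, at most $4\kappa$ pools fail to be all zeros. Since $h_L\le\kappa^2$, at most $\kappa$ regions hold more than $\kappa$ ones. Item 2 of the lemma clears every other region. The ones that remain in $L$ therefore lie in at most $5\kappa$ regions.

By Lemma~\ref{lem:scatter}, fewer than $5\kappa$ butterflies in Step 5 receive $T$ or more ones. By Fact~\ref{fct:core}, the cores then hold at most $5\kappa B\le|L|/B^4$ ones, and the last filter removes all of them. Now $L$ is all zeros and $R$ is all ones, so Step 6 outputs exactly the $t$ ones.

\paragraph{Performance bounds.}
The sorts in Steps 3 and 6 involve $O(n/\lambda^5)$ wires and have total size $O(n)$. In Step 4 we have $rqP\le n/2+2r+rP=n/2+O(n/\lambda^5)$. Up to an additive $O(nb)$, the size is therefore at most the sum of the following terms.
\[
\begin{array}{ll}
\text{Left wing, Step 1:} & \frac n2\,(\log n-2\log\kappa)\\[3pt]
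\text{Right wing, Steps 1 and 2:} & \frac n2\,(\log r+\log\theta)=\frac n2\,(\log n-\log\kappa)+O(n)\\[3pt]
\text{Both wings, Step 4:} & \frac n2\log\kappa\\[3pt]
\text{Left wing, Step 5:} & \frac n2\log\kappa
\end{array}
\]
Since $\log\kappa=\frac\delta2\log n-O(b)$ and $b=o(\log n)$, the total is
\[
n\log n-\frac n2\log\kappa+O(nb)=\Big(1-\frac\delta4+o(1)\Big)\,n\log n.
\]

Every step other than Step 4 has depth $O(\log n)$. In Step 4, $q=O(n/\theta)=O(\kappa^2B^2)$, so its depth is $O(n^\delta\log n/B^4)$. The whole network thus has depth at most $n^\delta$ for sufficiently large $n$. \qed

\end{document}
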